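\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{example}[1][Example]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Skew Hadamard difference sets and Paley type sets in homocyclic groups and in groups of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical conjecture states that an abelian group containing a skew Hadamard difference set is elementary abelian. The exponent bound of Chen, Xiang and Sehgal (1994) proves it for the orders $p^3$ and $p^5$. This paper proves it for the next order $p^7$, for all groups of rank at most five, and for all groups $\Z_{p^{\lambda_1}}\times\cdots\times\Z_{p^{\lambda_r}}$ with $\max\lambda_i<2\min\lambda_i$. It also settles the existence problem for homocyclic groups: $\Z_{p^s}^r$ contains a skew Hadamard difference set or a Paley type partial difference set if and only if $s=1$ or $r$ is even. These results come from new inequalities for the invariants of the group, which contain the 1994 bound as their first case. The conjecture in full remains open.
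\end{abstract}

\section{Introduction}

Let $p$ be an odd prime and let $G$ be an additive abelian group of order $q=p^m$. Write
$$
G\cong\Z_{p^{\lambda_1}}\times\cdots\times\Z_{p^{\lambda_r}},\qquad
\lambda_1\geq\cdots\geq\lambda_r\geq1 .
$$
The sequence $(\lambda_1,\ldots,\lambda_r)$ is the \emph{type} of $G$, and $r$ is its \emph{rank}. The group is \emph{homocyclic} if $\lambda_1=\lambda_r$ and \emph{elementary abelian} if $\lambda_1=1$.

Let $D$ be a set of $(q-1)/2$ nonzero elements of $G$, and for $y\neq0$ let $n(y)$ be the number of ways to write $y$ as a difference of two elements of $D$. The set $D$ is a \emph{skew Hadamard difference set} if $D\cap(-D)=\emptyset$ and $n(y)=(q-3)/4$ for all $y\ne0$. It is a \emph{Paley type partial difference set} if $D=-D$, $n(y)=(q-5)/4$ for $y\in D$, and $n(y)=(q-1)/4$ for the other nonzero $y$. We call both kinds \emph{Paley type sets}. They give Hadamard matrices, conference matrices and strongly regular graphs \cite{Ma1994,Xiang2005}. The basic example is the set of nonzero squares of $\F_q$ \cite{Paley1933}.

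An abelian group with a skew Hadamard difference set always has order $p^m$ with $p\equiv3\pmod4$ and $m$ odd \cite{Johnsen1966,CM1972}. Many such sets are now known \cite{DY2006,WQWX2007,Muz2010,FX2012}, and all abelian examples lie in elementary abelian groups. The following conjecture is long-standing; see \cite{Xiang2005}.

\medskip
\noindent\textbf{Conjecture.} \emph{An abelian group containing a skew Hadamard difference set is elementary abelian.}
\medskip

Johnsen \cite{Johnsen1966} and Camion and Mann \cite{CM1972} gave the first restrictions on the type. Chen, Xiang and Sehgal \cite{CXS1994} proved that a counterexample satisfies
\begin{equation}\label{cxs}
\lambda_1\leq (m+1)/4 .
\end{equation}
This proves the conjecture for $m\leq5$. As far as we know, it is the strongest result to date. It leaves open the order $p^7$, as well as homocyclic groups such as $\Z_{27}^5$. For even $m$ the situation is different. Davis \cite{Davis1994} found Paley type sets in $\Z_{p^2}^2$, and Leung and Ma \cite{LM1995} treated the groups of rank two.

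In this paper, we prove new inequalities for the type of a group with a Paley type set (Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}). They have the following consequences.
\begin{itemize}
\item The conjecture holds for all groups of order $p^7$, and for all groups of rank at most five (Theorem \ref{thmrank}).
\item The conjecture holds whenever $\lambda_1<2\lambda_r$, and whenever the $\lambda_i$ take at most two values, all larger than $1$ (Corollary \ref{cor2}).
\item The group $\Z_{p^s}^r$ contains a Paley type set if and only if $s=1$ or $r$ is even (Theorem \ref{thmhom}).
\end{itemize}
We do not prove the conjecture for all groups. The smallest order that we leave open is $p^9$.

Our starting point is the method that Tang, Li, Qi, Zhou and Helleseth \cite{TLQZH2016} used for codes from weakly regular bent functions. If a function is homogeneous under scalars, then the Galois group of $\Q(\zeta_p)$ forces its sums over a hyperplane into the quadratic subfield, where they can be evaluated, and a parity argument gives further information. We treat the sign function of a Paley type set in this way, on every subgroup of $G$. The Galois action on difference sets is classical \cite{Johnsen1966,CM1972}, and the combination of divisibility with Parseval's identity goes back to \cite{CXS1994}. We add two steps. First, we convert the divisibility of subgroup sums into restrictions on the monomials of a polynomial over $\F_p$, in the spirit of Hou's degree bound for bent functions \cite{Hou2004}. Second, in a borderline case we compare Parseval's identity on many subgroups that share a common plane.

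Section II collects the facts on exponential sums and polynomials that we need. Section III proves the general inequalities, and Section IV treats the borderline case. Section V applies the results to groups of small rank and to homocyclic groups. Section VI concludes.

\section{Preliminaries}

Let $\zeta_n=e^{2\pi\sqrt{-1}/n}$, let $\eta$ be the Legendre symbol modulo $p$, and put $h=(p-1)/2$ and $p^*=(-1)^hp$. For a subgroup $H$ of $G$, let $\widehat H$ be its character group and let $H[p]=\{x\in H:px=0\}$.

\subsection{Cyclotomic fields}

The following facts are standard \cite{IR1990}.

\begin{lemma}\label{gauss}
Let $\tau=\sum_{t\in\F_p^\times}\eta(t)\zeta_p^t$. Then $\tau^2=p^*$. For $t$ prime to $p$, the automorphism $\sigma_t$ of $\Q(\zeta_{p^s})$ with $\sigma_t(\zeta_{p^s})=\zeta_{p^s}^t$ satisfies $\sigma_t(\tau)=\eta(t)\tau$.
\end{lemma}

\subsection{Paley type sets}

The \emph{sign function} $f$ of a Paley type set $D$ is defined by $f(0)=0$, $f(x)=1$ for $x\in D$, and $f(x)=-1$ otherwise. Expanding the definitions gives
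\begin{equation}\label{corr}
f(-x)=(-1)^{mh}f(x),\qquad \sum_{x\in G}f(x)f(x+y)=-1\quad(y\neq0).
\end{equation}
Conversely, a function with $f(0)=0$ and all other values $\pm1$ that satisfies (\ref{corr}) is the sign function of a Paley type set.

From here to the end of Section IV, $f$ is the sign function of a Paley type set in $G$. For a subgroup $H$ and $\psi\in\widehat H$, put
$$
S_H(\psi)=\sum_{x\in H}f(x)\psi(x).
$$
The next two lemmas are classical, and we include their short proofs.

\begin{lemma}\label{hom}
We have $S_G(1)=0$ and $S_G(\chi)=\pm\tau^m$ for $\chi\neq1$. For every integer $t$ prime to $p$,
$$
S_G(\chi^t)=\eta(t)^mS_G(\chi),\qquad f(tx)=\eta(t)^mf(x).
$$
\end{lemma}
\begin{proof}
By (\ref{corr}), $S_G(1)=0$, and for $\chi\neq1$ we have $|S_G(\chi)|^2=p^m$ and $\overline{S_G(\chi)}=(-1)^{mh}S_G(\chi)$. Thus $S_G(\chi)^2=(p^*)^m$. Lemma \ref{gauss} gives $S_G(\chi^t)=\sigma_t(S_G(\chi))=\eta(t)^mS_G(\chi)$. The last formula follows by Fourier inversion.
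\end{proof}

\begin{lemma}\label{top}
If $\lambda_1\geq2$, then $r\geq2$ and $\lambda_1=\lambda_2$.
\end{lemma}
\begin{proof}
Otherwise $p^{\lambda_1-1}G=\langle z\rangle$ has order $p$, and $G$ has $q(1-1/p)$ elements $x$ of order $p^{\lambda_1}$. For each of them, $x+z=tx$ with $t\equiv1\pmod p$, so $f(x+z)=f(x)$. Then $\sum_xf(x)f(x+z)\geq q(1-2/p)>0$, which contradicts (\ref{corr}).
\end{proof}

\subsection{Exponential sums over subgroups}

By the orthogonality of characters,
\begin{equation}\label{avg}
S_H(\psi)=\frac{|H|}{p^m}\sum_{\chi\in\widehat G,\ \chi|_H=\psi}S_G(\chi).
\end{equation}

\begin{lemma}\label{odd}
Let $m$ be odd and let $A$ be a subgroup of $G[p]$. Then $S_A(1)=0$. If $\ell:A\to\F_p$ is a nonzero linear form and $\psi=\zeta_p^{\ell}$, then
$$
S_A(\psi)=c\,\tau,\qquad\text{where } c=\sum_{x\in A,\ \ell(x)=1}f(x)\ \text{ is odd}.
$$
\end{lemma}
\begin{proof}
Multiplication by a quadratic nonresidue changes the sign of $f$, so $f$ has sum zero on every subgroup. For $t\neq0$, the sum of $f$ over $\{x\in A:\ell(x)=t\}$ is $\eta(t)c$. This gives $S_A(\psi)=c\tau$. Finally, $c$ is a sum of $|A|/p$ terms $\pm1$.
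\end{proof}

\begin{lemma}\label{div}
Let $H$ be a subgroup of order $p^n$ with $n>\lfloor(m+1)/2\rfloor$, and let $A=H[p]$.

{\rm (1)} If $m$ is even, then $S_A(1)\in p\Z$.

{\rm (2)} If $m$ is odd, then $S_A(\psi)\in p\tau\Z$ for every $\psi\in\widehat A$.
\end{lemma}
\begin{proof}
Extend $\psi$ to a character of $H$, taking the trivial character in case (1). By (\ref{avg}) and Lemma \ref{hom}, $S_H(\psi)\in p^{n-m}\tau^m\Z$. This set lies in $p\Z$ in case (1) and in $p\tau\Z$ in case (2).

To compare $S_H(\psi)$ with $S_A(\psi)$, group the elements of $H\setminus A$ by the cyclic subgroups they generate. The generators of $\langle g\rangle$, of order $p^d\geq p^2$, contribute
$$
f(g)\sum_{t\in(\Z/p^d\Z)^\times}\eta(t)^m\psi(g)^t .
$$
In case (1) this is $\pm p^{d-1}(p-1)\in p\Z$. In case (2) it is $0$ if $\psi(g)=1$, and it is $\pm p^{d-1}\tau$ if $\psi(g)$ has order $p$. If $\psi(g)$ has order $p^e\geq p^2$, the substitution $t\mapsto t+p^{e-1}$ multiplies the sum by $\psi(g)^{p^{e-1}}\neq1$, so the sum is $0$. Every contribution therefore lies in the required set.
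\end{proof}

\subsection{The polynomial of a Paley type set}

A \emph{basis} of $G$ is a sequence $g_1,\ldots,g_r$ such that $G=\bigoplus\langle g_i\rangle$ and $g_i$ has order $p^{\lambda_i}$. Then the elements $e_i=p^{\lambda_i-1}g_i$ form a basis of $G[p]$ over $\F_p$. There is a unique polynomial $F\in\F_p[x_1,\ldots,x_r]$, of degree at most $p-1$ in each variable, such that
$$
F(x_1,\ldots,x_r)=f(x_1e_1+\cdots+x_re_r)\bmod p
$$
on $\F_p^r$. We call $a\in\{0,\ldots,p-1\}^r$ \emph{admissible} if, for some basis of $G$, the monomial $x^a=\prod x_i^{a_i}$ has a nonzero coefficient in $F$. Put $|a|=\sum a_i$ and $\mathrm{supp}(a)=\{i:a_i\neq0\}$. An index $i$ is \emph{partial} for $a$ if $0<a_i<p-1$.

Lemma \ref{hom} gives $F(tx)=t^{mh}F(x)$ for $t\in\F_p^\times$. Since $F$ is unique, every admissible $a$ satisfies
\begin{equation}\label{cong}
|a|\equiv mh\pmod{p-1}.
\end{equation}
We also recall that $\sum_{x\in\F_p}x^e$ equals $-1$ if $e$ is a positive multiple of $p-1$, and $0$ for all other $e\geq0$.

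\begin{lemma}\label{pair}
For $1\leq v\leq r$ there are admissible vectors $a,a'$, supported in $\{1,\ldots,v\}$, with $a_i+a_i'\geq p-1$ for all $i\leq v$.
\end{lemma}
\begin{proof}
As $f^2=1$ away from $0$, the sum of $F(x_1,\ldots,x_v,0,\ldots,0)^2$ over $\F_p^v$ is $p^v-1\neq0$ in $\F_p$. So some product of two monomials of $F$ in $x_1,\ldots,x_v$ has a nonzero sum over $\F_p^v$. In that product, each of the $v$ exponents is at least $p-1$.
\end{proof}

\begin{lemma}\label{extremal}
If $a$ is admissible and has at most one partial index, then
$$
\sum_{i\in\mathrm{supp}(a)}\lambda_i\leq\lfloor(m+1)/2\rfloor .
$$
\end{lemma}
\begin{proof}
Fix a basis for which $x^a$ occurs in $F$. Put $I=\mathrm{supp}(a)$, $H=\bigoplus_{i\in I}\langle g_i\rangle$ and $A=H[p]$. The coefficient of $x^a$ is
\begin{equation}\label{coef}
(-1)^{|I|}\sum_{x\in A}f(x)\prod_{i\in I}x_i^{\,p-1-a_i}\bmod p .
\end{equation}
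If $m$ is even, then (\ref{cong}) shows that $a$ has no partial index, and the sum in (\ref{coef}) is $S_A(1)$. If $m$ is odd, then $a$ has exactly one partial index $j$, and $a_j=h$. Since $x_j^h\equiv\eta(x_j)$, the sum is congruent to $(p-1)c$, where $c\tau=S_A(\zeta_p^{x_j})$ as in Lemma \ref{odd}. In both cases Lemma \ref{div} shows that (\ref{coef}) vanishes if $\sum_{i\in I}\lambda_i>\lfloor(m+1)/2\rfloor$.
\end{proof}

The next lemma reduces the number of partial indices. Similar substitutions are familiar from the theory of generalized Reed--Muller codes \cite{KR2006}. Here they must also come from automorphisms of $G$, which is why the order of the two indices matters.

\begin{lemma}\label{merge}
Let $a$ be admissible, and let $i<j$ be partial indices for $a$. Then there are an integer $e\geq a_i+a_j$ and an admissible vector $\tilde a$ with
$$
\tilde a_i=\max(0,e-p+1),\qquad \tilde a_j=\min(e,p-1),\qquad \tilde a_k=a_k\quad(k\neq i,j).
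$$
\end{lemma}
\begin{proof}
Fix a basis for which $x^a$ occurs in $F$, and let $P(x_i,x_j)$ be the coefficient of $\prod_{k\neq i,j}x_k^{a_k}$ in $F$. Its total degree $e$ is at least $a_i+a_j$. Put $n_0=\max(0,e-p+1)$. The homogeneous part of $P$ of degree $e$ has the form
$$
\sum_{n=n_0}^{\min(e,p-1)}c_nx_i^nx_j^{e-n},
$$
where not all $c_n$ are zero.

For an integer $\gamma$, replace $g_j$ by $g_j+\gamma p^{\lambda_i-\lambda_j}g_i$. Since $\lambda_i\geq\lambda_j$, the result is again a basis of $G$, and $e_j$ becomes $e_j+\gamma e_i$. Thus $P$ is replaced by $P(x_i+\gamma x_j,x_j)$, reduced modulo $x_j^p-x_j$. Reducing a monomial lowers its degree, so the new coefficient of $x_i^{n_0}x_j^{e-n_0}$ is
$$
\sum_n c_n\binom{n}{n_0}\gamma^{n-n_0}.
$$
The binomial coefficients are nonzero modulo $p$ because $n\leq p-1$. This expression is therefore a nonzero polynomial in $\gamma$ of degree less than $p$, and some $\gamma$ is not a root of it.
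\end{proof}

We refer to the passage from $a$ to $\tilde a$ as \emph{merging} $i$ and $j$. It does not decrease $|a|$ or enlarge the support, and it lowers the number of partial indices.

\section{The types of groups with Paley type sets}

In this section, we combine Lemmas \ref{pair}, \ref{extremal} and \ref{merge} to obtain two families of inequalities.

\begin{theorem}\label{thm1}
Let $G$ contain a Paley type set, and let $b\geq1$.

{\rm (1)} If $2b-1\leq r$, then $\lambda_b+\lambda_{b+1}+\cdots+\lambda_{2b-1}\leq\lfloor(m+1)/2\rfloor$.

{\rm (2)} If $2b\leq r$ and $m$ is odd, then $\lambda_b+\lambda_{b+1}+\cdots+\lambda_{2b}\leq(m+1)/2$.
\end{theorem}
\begin{proof}
Let $v=2b-1$ in case (1) and $v=2b$ in case (2). One of the two vectors of Lemma \ref{pair} satisfies $|a|\geq vh$. After repeated merging, we may assume that $a$ has at most one partial index. In case (1), its support has at least $b$ elements. In case (2), (\ref{cong}) gives $|a|\geq b(p-1)+h$, so its support has at least $b+1$ elements. The support lies in $\{1,\ldots,v\}$ and the $\lambda_i$ are nonincreasing. Hence $\sum_{i\in\mathrm{supp}(a)}\lambda_i\geq\lambda_b+\cdots+\lambda_v$ in both cases, and Lemma \ref{extremal} completes the proof.
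\end{proof}

\begin{corollary}\label{cor1}
Let $m$ be odd and let $G$ contain a Paley type set. If $j$ of the $\lambda_i$ are equal to $\lambda_1$, then
$$
\lambda_1\leq\frac{m+1}{2\lfloor j/2\rfloor+2}.
$$
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm1} with $j=2b-1$ or $j=2b$.
\end{proof}

A group with $\lambda_1\geq2$ has $j\geq2$ by Lemma \ref{top}. So Corollary \ref{cor1} contains (\ref{cxs}), and it is stronger for $j\geq4$.

\begin{example}
The group $\Z_{27}^5$ has $m=15$ and satisfies (\ref{cxs}). Corollary \ref{cor1} requires $3\leq16/6$, so this group has no skew Hadamard difference set.
\end{example}

For the second family, we keep track of where the support lies during the merging.

\begin{theorem}\label{thm2}
Let $m$ be odd and let $G$ contain a Paley type set. If $1\leq u<v\leq r$ and $\lambda_{u+1}=\lambda_v$, then
$$
\lambda_u+\lambda_v\leq\lambda_1+1+\sum_{i>v}\lambda_i .
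$$
\end{theorem}
\begin{proof}
For an admissible $a$ supported in $\{1,\ldots,v\}$, put $P_k=(a_1+\cdots+a_k)/(p-1)$ and
$$
w(a)=\sum_{k<u}(\lambda_k-\lambda_{k+1})\lfloor P_k\rfloor+(\lambda_u-\lambda_v)\left\lfloor P_u+\tfrac12\right\rfloor+\lambda_v\left(P_v+\tfrac12\right).
$$
We first show that
\begin{equation}\label{wbound}
w(a)\leq(m+1)/2 .
\end{equation}

As long as $\{1,\ldots,u\}$ contains two partial indices, merge the two smallest ones, say $i<j$. For $k<i$ and for $k\geq j$, the number $P_k$ does not decrease. For $i\leq k<j$, the fractional part of $P_k$ is $a_i/(p-1)$, so $\lfloor P_k\rfloor$ does not decrease. Thus $w(a)$ does not decrease. Next, as long as $\{u+1,\ldots,v\}$ contains two partial indices, merge them. This fixes $P_k$ for $k\leq u$ and does not decrease $P_v$. We may therefore assume that each of the two ranges contains at most one partial index.

If two partial indices $i\leq u<j$ remain, let $\tilde a$ be obtained by merging them. Otherwise let $\tilde a=a$. Let $N_k$ be the number of elements of $\mathrm{supp}(\tilde a)$ in $\{1,\ldots,k\}$. These numbers satisfy three inequalities.
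\begin{itemize}
\item $N_k\geq\lfloor P_k\rfloor$ for $k\leq u$. Indeed, $\lfloor P_k\rfloor$ is the number of entries $p-1$ among $a_1,\ldots,a_k$, and these entries are unchanged.
\item $N_u\geq\lfloor P_u+\frac12\rfloor$. This is stronger than the previous inequality only if there is a partial index $i\leq u$ with $a_i\geq h$, and then it suffices to show that $\tilde a_i>0$. This is clear if $\tilde a=a$. Otherwise $a_i+a_j>h$, so (\ref{cong}) gives $a_i+a_j=3h$, and Lemma \ref{merge} gives $\tilde a_i\geq h$.
\item $N_v\geq P_v+\frac12$. Indeed, $N_v\geq|\tilde a|/(p-1)\geq P_v$, and $P_v\in\frac12+\Z$ by (\ref{cong}).
\end{itemize}
Summation by parts, together with $\lambda_{u+1}=\cdots=\lambda_v$, yields
$$
\sum_{i\in\mathrm{supp}(\tilde a)}\lambda_i=\sum_{k<u}(\lambda_k-\lambda_{k+1})N_k+(\lambda_u-\lambda_v)N_u+\lambda_vN_v\geq w(a).
$$
Now (\ref{wbound}) follows from Lemma \ref{extremal}.

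Take $a,a'$ as in Lemma \ref{pair}, and define $P_k'$ from $a'$. Then $P_k+P_k'\geq k$ for $k\leq v$. Consequently $\lfloor P_k\rfloor+\lfloor P_k'\rfloor\geq k-1$ and $\lfloor P_u+\frac12\rfloor+\lfloor P_u'+\frac12\rfloor\geq u$. Adding (\ref{wbound}) for $a$ and $a'$, we obtain
\begin{align*}
m+1&\geq\sum_{k<u}(\lambda_k-\lambda_{k+1})(k-1)+(\lambda_u-\lambda_v)u+\lambda_v(v+1)\\
&=\sum_{i\leq v}\lambda_i-\lambda_1+\lambda_u+\lambda_v .
\end{align*}
Since $m=\sum_i\lambda_i$, this is the stated inequality.
\end{proof}

\begin{corollary}\label{cor2}
Let $m$ be odd, and let $G$ contain a Paley type set and not be elementary abelian. Then $\lambda_1\geq2\lambda_r$. If the $\lambda_i$ take only two values, then $\lambda_r=1$.
\end{corollary}
\begin{proof}
By Lemma \ref{top}, $r\geq2$. If $\lambda_1=\lambda_r$, then Theorem \ref{thm2} with $u=1$ and $v=r$ gives $\lambda_r\leq1$, which is excluded. So there is a largest index $u$ with $\lambda_u>\lambda_r$. Taking $v=r$, we get $\lambda_1\geq\lambda_u+\lambda_r-1\geq2\lambda_r$. If the $\lambda_i$ take only two values, then $\lambda_u=\lambda_1$, and the same inequality gives $\lambda_r=1$.
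\end{proof}

\begin{example}
The group $\Z_{p^3}^5\times\Z_{p^2}^{10}$ has $m=35$ and satisfies all the inequalities of Theorem \ref{thm1}. By Corollary \ref{cor2}, it has no Paley type set.
\end{example}

\section{A borderline case of the exponent bound}

The group $\Z_{p^2}^2\times\Z_p^3$ attains equality in (\ref{cxs}), and Section III does not exclude it. In this section, we exclude it together with its analogues of higher exponent.

\begin{theorem}\label{thm3}
Let $s\geq2$ and let $k$ be odd. If $G=\Z_{p^s}^2\times\Z_p^k$ contains a Paley type set, then $k\geq2s+1$.
\end{theorem}
\begin{proof}
Theorem \ref{thm1}(2) with $b=1$ gives $k\geq2s-1$. Suppose that $k=2s-1$, so that $m=4s-1$. Write $G=U\oplus W$ with $U\cong\Z_{p^s}^2$ and $W\cong\Z_p^k$, and put $Z=U[p]=p^{s-1}G$. Fix a nontrivial character $\psi$ of $Z$, and define
$$
T(w)=\sum_{z\in Z}f(z+w)\psi(z)\qquad(w\in W).
$$
We estimate $\sum_{w\in W}|T(w)|^2$ in two ways.

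First, let $L$ be a subgroup of $W$ of order $p$, and put $A=Z\oplus L$. The group $H=U\oplus L$ has order $p^{2s+1}=p^{(m+3)/2}$, and $H[p]=A$. By Lemmas \ref{odd} and \ref{div}, $S_A(\varphi)$ is a nonzero element of $p\tau\Z$ for each of the $p^3-1$ nontrivial characters $\varphi$ of $A$. Hence $|S_A(\varphi)|^2\geq p^3$. Parseval's identity gives $\sum_\varphi|S_A(\varphi)|^2=p^3(p^3-1)$, so equality holds for every $\varphi\neq1$. Summing over the $p$ extensions of $\psi$ to $A$, we find
$$
\sum_{w\in L}|T(w)|^2=p^3 .
$$
There are $N=(p^k-1)/(p-1)>1$ subgroups $L$, and every nonzero element of $W$ lies in exactly one of them. Therefore
\begin{equation}\label{first}
\sum_{w\in W}|T(w)|^2=Np^3-(N-1)|T(0)|^2=p^{k+2}+(N-1)\bigl(p^2-|T(0)|^2\bigr).
\end{equation}

Second, let $\varphi$ be an extension of $\psi$ to $G[p]=Z\oplus W$. Every extension $\chi$ of $\varphi$ to $G$ is nontrivial on $p^{s-1}G$, so it has order $p^s$. The $p^{s-1}$ residues $t\equiv1\pmod p$ modulo $p^s$ therefore act freely on these extensions by $\chi\mapsto\chi^t$. By Lemma \ref{hom}, $S_G(\chi)$ is constant on each orbit. Since $G[p]$ has index $p^{2s-2}$ in $G$, (\ref{avg}) gives
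$$
S_{G[p]}(\varphi)\in p^{1-s}\tau^m\Z .
$$
This sum is nonzero by Lemma \ref{odd}, so $|S_{G[p]}(\varphi)|^2\geq p^{m-2s+2}=p^{k+2}$. Summing over the $p^k$ choices of $\varphi$ and applying Parseval's identity on $W$, we find
\begin{equation}\label{second}
\sum_{w\in W}|T(w)|^2\geq p^{k+2}.
\end{equation}

Equations (\ref{first}) and (\ref{second}) give $|S_Z(\psi)|^2=|T(0)|^2\leq p^2$. By Lemma \ref{odd}, $|S_Z(\psi)|^2=c^2p$ for an integer $c$, so the inequality is strict. This holds for each of the $p^2-1$ nontrivial characters $\psi$ of $Z$, and $S_Z(1)=0$. Thus $\sum_\psi|S_Z(\psi)|^2<p^2(p^2-1)$, which contradicts Parseval's identity on $Z$.
\end{proof}

\begin{example}
For $p\equiv3\pmod4$, the groups $\Z_{p^2}^2\times\Z_p^3$ and $\Z_{p^3}^2\times\Z_p^5$ have no skew Hadamard difference set.
\end{example}

\section{Groups of small rank and homocyclic groups}

We now apply the three theorems to particular classes of groups.

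\subsection{Groups of small rank}

\begin{theorem}\label{thmrank}
Let $m$ be odd and let $G$ contain a Paley type set. If $r\leq5$ or $m\leq7$, then $G$ is elementary abelian. In particular, the conjecture holds for all groups of order $p^7$.
\end{theorem}
\begin{proof}
Suppose that $s=\lambda_1\geq2$. Then $\lambda_2=s$ by Lemma \ref{top}. Put $k=m-2s$. Theorem \ref{thm1}(2) with $b=1$ gives
\begin{equation}\label{kbound}
k\geq2s-1\geq3 .
\end{equation}
If $m\leq7$, then $s=2$ and $k=3$, so $r\leq5$. It therefore suffices to treat $r\leq5$.

If $r\leq3$, then $k\leq s$, which contradicts (\ref{kbound}). If $r\geq4$, then Theorem \ref{thm1}(2) with $b=2$ gives
$$
2(\lambda_3+\lambda_4)\leq k+1 .
$$
For $r=4$ this says $k\leq1$, which again contradicts (\ref{kbound}). For $r=5$ it says $\lambda_3+\lambda_4\leq\lambda_5+1$, so $\lambda_3=\lambda_4=\lambda_5=1$. Then $G\cong\Z_{p^s}^2\times\Z_p^3$, which contradicts Theorem \ref{thm3}.
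\end{proof}

Table \ref{tab} lists the non-elementary types with $m=7,9,11$ that satisfy Lemma \ref{top} and (\ref{cxs}). Exponents in the table denote multiplicities.

\begin{table}[htbp]
\caption{Non-elementary types allowed by the earlier bounds}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$m$ & Excluded in this paper & Not decided\\
\hline
$7$ & $(2^3,1)$, $(2^2,1^3)$ & none\\
\hline
$9$ & $(2^4,1)$ & $(2^3,1^3)$, $(2^2,1^5)$\\
\hline
$11$ & $(2^5,1)$, $(3^3,2)$, $(3^3,1^2)$, $(3^2,2^2,1)$, $(3^2,1^5)$ & $(2^4,1^3)$, $(2^3,1^5)$, $(2^2,1^7)$, $(3^2,2,1^3)$\\
\hline
\end{tabular}
\end{center}
\end{table}

For even $m$ we obtain the following restriction. The case of rank two was studied in \cite{LM1995}.

\begin{corollary}\label{coreven}
Let $m$ be even and $r\leq4$. If $G$ contains a Paley type set, then $G\cong K\times K$ for some group $K$.
\end{corollary}
\begin{proof}
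Lemma \ref{top} excludes $r=1$, and $\lambda_1=\lambda_2$ holds in all other cases. For $r\geq3$, Theorem \ref{thm1}(1) with $b=2$ gives $2\lambda_3\leq m-2\lambda_1$. This is impossible for $r=3$, and it forces $\lambda_3=\lambda_4$ for $r=4$.
\end{proof}

\subsection{Homocyclic groups}

\begin{theorem}\label{thmhom}
The group $\Z_{p^s}^r$ contains a Paley type set if and only if $s=1$ or $r$ is even. It contains a skew Hadamard difference set if and only if $s=1$, $r$ is odd and $p\equiv3\pmod4$.
\end{theorem}
\begin{proof}
Suppose that $r=2b-1$ and that a Paley type set exists. Theorem \ref{thm1}(1) gives $2bs\leq(2b-1)s+1$, so $s=1$.

The converse is not new. For $s=1$ it is Paley's construction, and for even $r$ it is the construction from local rings in \cite{LM1990,Davis1994,LM1995}, which we recall briefly. Let $r=2n$, let $R$ be the Galois ring of characteristic $p^s$ and order $p^{sn}$, and identify the group with $R^2$. For $1\leq i\leq s$, let $\mathcal P_i$ be the set of free submodules of rank one in $(R/p^iR)^2$. Then $|\mathcal P_1|=p^n+1$, and each member of $\mathcal P_i$ with $i<s$ has $p^n$ lifts to $\mathcal P_{i+1}$.

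Choose signs $c(L)=\pm1$ on $\mathcal P_1$ with sum zero. As $p^n$ is odd, we can continue level by level so that the signs of the lifts of each $L$ add up to $c(L)$. Put
$$
f=\sum_{L\in\mathcal P_s}c(L)\,1_L ,
$$
where $1_L$ is the indicator function of $L$. Then $f(0)=0$ and $f(-x)=f(x)$. A nonzero $x$ has the form $p^{s-i}x'$ with $x'\notin pR^2$ and $1\leq i\leq s$. It lies in $L$ exactly when $L$ reduces to $Rx'$ modulo $p^i$. Hence $f(x)=\pm1$.

The characters of $R^2$ are the maps $x\mapsto\omega(\det(x,y))$ with $y\in R^2$, where $\omega$ is a generating character of $R$. The sum of such a character over $L$ is $|R|$ if $y\in L$, and $0$ otherwise. So the Fourier transform of $f$ at $y$ is $|R|f(y)$, and (\ref{corr}) follows by inversion.

The second assertion follows from the first, since a Paley type set is a skew Hadamard difference set exactly when $p^{sr}\equiv3\pmod4$.
\end{proof}

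\section{Conclusion}

We studied the sign function of a Paley type set through its exponential sums over subgroups and through its polynomial on the subgroup $G[p]$. This gave inequalities for the type of $G$ that extend the exponent bound of Chen, Xiang and Sehgal. They prove the conjecture on skew Hadamard difference sets for order $p^7$, for rank at most five and for $\lambda_1<2\lambda_r$. They also determine which homocyclic groups contain Paley type sets.

The general conjecture is still open. Our inequalities give no restriction on a group of the form $U\times\Z_p^k$ when $k$ is large compared with the order of $U$, so such groups need a different argument. The first undecided groups are $\Z_{p^2}^3\times\Z_p^3$ and $\Z_{p^2}^2\times\Z_p^5$.

\end{document}
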